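\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{proof}{\medskip \noindent {\it Proof}.}{\hfill $\Box$\par\medskip}

\newcommand{\V}{\operatorname{Var}}
\newcommand{\C}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\1}{\mathbf{1}}

\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}
\def\N{{\mathbb{N}}}
\def\P{{\mathbb{P}}}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for the Poisson-Voronoi Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The volume of the Poisson-Voronoi approximation of a convex body is known to be asymptotically Gaussian. We give a short proof by the method of moments. A single quantity, the volume of the symmetric difference between the set and a small translate, bounds all cumulants from above and the variance from below. The argument makes no use of the boundary and applies to every bounded Borel set of positive volume.
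\end{abstract}

\section{Introduction}

Fix a bounded Borel set $K\subset\R^d$, $d\geq 2$, of positive volume, and a stationary Poisson point process $\eta$ in $\R^d$ of intensity $\lambda>0$. The Voronoi cell $V_x$ of $x\in\eta$ consists of the locations that have $x$ as a nearest point of $\eta$. The Poisson-Voronoi approximation of $K$ and its volume are
$$\A(K)=\bigcup_{x\in\eta\cap K}V_x\qquad\text{and}\qquad\PV(K)=\Vol(\A(K)).$$
Thus $\A(K)$ is the set of locations that are at least as close to $\eta\cap K$ as to $\eta\setminus K$.

This estimator of $K$ goes back to \cite{KT}, and its consistency was established in \cite{Penrose}. One has $\E\PV(K)=\Vol(K)$, and upper bounds for the variance were obtained in \cite{HR} for convex sets and in \cite{RSZ} for sets of finite perimeter. For a convex body, that is, a compact convex set with interior points, Schulte \cite{Schulte} proved a matching lower bound and a central limit theorem by estimating all kernels of the Wiener-It\^o chaos expansion of $\PV(K)$. Later proofs verify the hypotheses of a general normal approximation theorem for stabilizing functionals and add a separate lower bound for the variance. This is done in \cite{Yukich} by means of dependency graphs and in \cite{LSY} by means of the Malliavin-Stein method, in both cases with rates of convergence. Variance asymptotics are given in \cite{Yukich,TY}, and binomial input with possibly fractal boundaries is treated in \cite{LRP,LRV}. These central limit theorems all impose conditions on the boundary of $K$.

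Our purpose is to give an elementary proof of the following result. For convex bodies it is Theorem 1.1 in \cite{Schulte}.

\begin{theorem}\label{thm:CLT}
For every bounded Borel set $K\subset\R^d$, $d\geq2$, of positive volume,
$$\frac{\PV(K)-\Vol(K)}{\sqrt{\V\PV(K)}}\rightarrow N\ \text{ in distribution as }\ \lambda\rightarrow\infty,$$
where $N$ is a standard Gaussian random variable.
\end{theorem}

The set $K$ enters the estimates only through
$$\omega_K(r)=\sup_{\|u\|\leq r}\Vol(K\Delta(K+u)),\qquad r>0,$$
where $\Delta$ denotes the symmetric difference. At intensity one, we show that every cumulant of $\PV(K)-\Vol(K)$ is at most a constant times $\omega_K(1)$, and that the variance is at least a constant times $\omega_K(1)$. Since this quantity tends to infinity when $K$ is dilated, Theorem \ref{thm:CLT} follows. The only probabilistic tools are the defining properties of the Poisson process, the Mecke formula and the method of moments. We need no chaos expansion, no abstract normal approximation theorem, and no estimate for the shape of a Voronoi cell or for a neighbourhood of $\partial K$.

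The same two bounds determine the order of the variance.

\begin{theorem}\label{thm:variance}
There are explicit constants $\underline{C},\overline{C}>0$, which depend on $d$ alone, with the following properties.
\begin{itemize}
\item[a)] For every bounded Borel set $K$ and every $\lambda>0$,
$$\underline{C}\,\lambda^{-1}\omega_K(\lambda^{-1/d})\leq\V\PV(K)\leq\overline{C}\,\lambda^{-1}\omega_K(\lambda^{-1/d}).$$
\item[b)] If $K$ is a convex body with surface area $S(K)$ and inradius $r_K$, then for $\lambda\geq r_K^{-d}$,
$$2^{1-d}d^{-1}\underline{C}\,S(K)\lambda^{-1-\frac1d}\leq\V\PV(K)\leq\overline{C}\,S(K)\lambda^{-1-\frac1d}.$$
\end{itemize}
\end{theorem}
Part b) contains the variance bounds of Theorem 1.2 in \cite{Schulte}, because $S(K)$ is twice the $(d-1)$-th intrinsic volume of $K$. To our knowledge, neither Theorem \ref{thm:CLT} nor part a) was known without assumptions on the boundary.

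Several ingredients have precedents. The connection between $\A(K)$ and translates of $K$, expressed through the covariogram, is due to Reitzner, Spodarev and Zaporozhets \cite{RSZ}. They also conjectured that the method of moments would give a central limit theorem for sets of finite perimeter. (Their conjecture includes the form of the limiting variance, which we do not address.) Bounding cumulants by counting connected configurations is the method of Janson \cite{Janson}. Cumulants of stabilizing functionals are studied in \cite{BY}, and reduction to a finite range of dependence is used in \cite{AB}. Our lower bound amounts to a projection on the first chaos and uses the sign of the effect of an added point, as in \cite{Schulte}; related bounds under a weak rolling ball condition appear in \cite{LRP,LRV}. Two choices make the present proof short. We integrate over locations, sorted by their distance to $\eta$, instead of summing over cells. For the lower bound, we compare a point added inside $K$ with a translate of it added outside $K$.

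Section \ref{sec:preliminaries} collects the tools, and Section \ref{sec:cumulants} contains the bound for the cumulants. Theorem \ref{thm:variance} is proved in Section \ref{sec:variance} and Theorem \ref{thm:CLT} in Section \ref{sec:CLT}. A closing remark, on which the theorems do not depend, derives a rate of convergence.

\section{Preliminaries}\label{sec:preliminaries}

We write $B^d(y,r)$ for the open ball with center $y$ and radius $r$, $\kappa_d$ for the volume of $B^d(0,1)$, and $\rho(y,K)$ for the distance from $y$ to $K$.

\paragraph{Cumulants.} The joint cumulant of random variables $Y_1,\hdots,Y_k$ with finite moments of all orders is
\begin{equation}\label{eqn:cum}
\cum(Y_1,\hdots,Y_k)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\prod_{i\in I}Y_i,
\end{equation}
where $\pi$ runs through the partitions of $\{1,\hdots,k\}$ and $|\pi|$ is the number of blocks. The $k$-th cumulant of $Y$ is $\cum_k(Y)=\cum(Y,\hdots,Y)$, so that $\cum_2(Y)=\V Y$. We use three textbook facts (see Chapter 3 in \cite{PT} and, for the method of moments, Theorem 30.2 in \cite{Billingsley}).
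\begin{description}
\item[(C1)] If $Y_1,\hdots,Y_k$ can be divided into two nonempty families that are independent of each other, their joint cumulant vanishes.
\item[(C2)] If $|Y_i|\leq1$ for all $i$, then $|\cum(Y_1,\hdots,Y_k)|\leq b_k\min_i\E|Y_i|$ with $b_k=\sum_\pi(|\pi|-1)!$. This is immediate from (\ref{eqn:cum}).
\item[(C3)] If $W_\lambda$ has mean zero and variance one, and $\cum_k(W_\lambda)\to0$ for each $k\geq3$, then $W_\lambda\to N$ in distribution. Indeed, moments are polynomials in the cumulants, so all moments converge to those of $N$.
\end{description}

\paragraph{Mecke formula.} For a nonnegative measurable functional $G$ and a Borel set $M\subset\R^d$, one has (see Theorem 4.1 in \cite{LP})
\begin{equation}\label{eqn:Mecke}
\E[G(\eta)\,\eta(M)]=\lambda\int_M\E\,G(\eta+\delta_x)\,dx,
\end{equation}
where $\eta+\delta_x$ is the process with the point $x$ added.

\paragraph{Translations and scaling.} We have $\Vol(K\Delta(K+u))=\int|\1_K(y+u)-\1_K(y)|\,dy$. Dividing $u$ into $m$ equal steps and using the triangle inequality gives
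\begin{equation}\label{eqn:subadditive}
\omega_K(mr)\leq m\,\omega_K(r),\qquad m\in\N=\{1,2,\hdots\}.
\end{equation}
The process $\lambda^{1/d}\eta$ has intensity one, and the approximation of $\lambda^{1/d}K$ built from it has volume $\lambda\PV(K)$. Moreover,
\begin{equation}\label{eqn:scaling}
\omega_{\lambda^{1/d}K}(1)=\lambda\,\omega_K(\lambda^{-1/d}).
\end{equation}
It is therefore enough to prove estimates for $\lambda=1$ with constants that do not depend on $K$.

\section{A bound for the cumulants}\label{sec:cumulants}

Throughout this section $\lambda=1$. Let $z(y)$ be the point of $\eta$ nearest to $y\in\R^d$. Ties are broken lexicographically; they occur only for $y$ in a Lebesgue null set. By stationarity, $z(y)-y$ has the same distribution as $Z=z(0)$, and $\P(\|Z\|\geq r)=\exp(-\kappa_dr^d)$. We have
$$F:=\PV(K)-\Vol(K)=\int_{\R^d}X(y)\,dy\qquad\text{with}\qquad X(y)=\1_K(z(y))-\1_K(y).$$
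Since $X(y)\neq0$ forces $\|z(y)-y\|\geq\rho(y,K)$, Minkowski's integral inequality gives, for every $k\in\N$,
$$\Big(\E\Big(\int_{\R^d}|X(y)|\,dy\Big)^k\Big)^{1/k}\leq\int_{\R^d}\exp(-\kappa_d\rho(y,K)^d/k)\,dy<\infty.$$
Hence $F$ has moments of all orders, and the applications of Fubini's theorem below are justified. In particular, $\E F=\E\int(\1_K(y+Z)-\1_K(y))\,dy=0$.

We now sort the locations by their distance to $\eta$. Equip $T=\R^d\times\N$ with the product $dt$ of Lebesgue measure and counting measure. For $t=(y,m)\in T$ put
$$X_t=X(y)\,\1(m-1\leq\|z(y)-y\|<m)\qquad\text{and}\qquad B_t=B^d(y,m).$$
Then $F=\int_TX_t\,dt$ and $|X_t|\leq1$. Moreover, $X_t$ is determined by $\eta\cap B_t$: it vanishes if this set is empty, and otherwise $z(y)$ is the point of this set nearest to $y$. Finally, (\ref{eqn:subadditive}) yields
\begin{equation}\label{eqn:firstmoment}
\begin{split}
\int_{\R^d}\E|X_{(y,m)}|\,dy&=\E\Big[\1(m-1\leq\|Z\|<m)\Vol(K\Delta(K+Z))\Big]\\
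&\leq m\,e^{-\kappa_d(m-1)^d}\omega_K(1).
\end{split}
\end{equation}
Let $\Gamma_k$ be the set of all $(t_1,\hdots,t_k)\in T^k$ for which $B_{t_1}\cup\hdots\cup B_{t_k}$ is connected.

\begin{lemma}\label{lem:cluster}
For every $k\geq2$,
$$\int_{\Gamma_k}\min_i\E|X_{t_i}|\,dt_1\hdots dt_k\leq a_k\,\omega_K(1),$$
where
$$a_k=k\sum_{m=1}^\infty\big(m\kappa_d(2km)^d\big)^{k-1}\,m\,e^{-\kappa_d(m-1)^d}<\infty.$$
\end{lemma}
\begin{proof}
By symmetry we may assume, at the cost of a factor $k$, that $t_1=(y,m)$ has the largest radius. By connectedness, each of $t_2,\hdots,t_k$ then lies in $B^d(y,2km)\times\{1,\hdots,m\}$, a set of measure $m\kappa_d(2km)^d$. Bound the minimum by $\E|X_{t_1}|$, integrate over $t_2,\hdots,t_k$, apply (\ref{eqn:firstmoment}) and sum over $m$.
\end{proof}

\begin{proposition}\label{prop:cumulants}
For $\lambda=1$ and every $k\geq2$, we have $|\cum_k(F)|\leq a_kb_k\,\omega_K(1)$.
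\end{proposition}
\begin{proof}
By (\ref{eqn:cum}) and Fubini's theorem,
$$\cum_k(F)=\int_{T^k}\cum(X_{t_1},\hdots,X_{t_k})\,dt_1\hdots dt_k.$$
Outside $\Gamma_k$, the balls $B_{t_i}$ fall into two nonempty groups with disjoint unions. The restrictions of $\eta$ to these unions are independent, so the integrand vanishes by (C1). On $\Gamma_k$ we apply (C2) and Lemma \ref{lem:cluster}.
\end{proof}

\section{Proof of Theorem \ref{thm:variance}}\label{sec:variance}

For the lower bound, we correlate $\PV(K)$ with the difference of two Poisson counts.

\begin{lemma}\label{lem:lower}
For $\lambda=1$, we have $\V\PV(K)\geq\frac14\alpha^2\omega_K(1)$ with $\alpha=\kappa_d\exp(-2^d\kappa_d)$.
\end{lemma}
\begin{proof}
Fix $u$ with $\|u\|\leq1$ and put
$$M=\{x\in K:x+u\notin K\}\qquad\text{and}\qquad L=\eta(M)-\eta(M+u).$$
The sets $M\subset K$ and $M+u\subset\R^d\setminus K$ are disjoint. Since $K$ and its translates have the same finite volume, we obtain
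$$\E L=0\qquad\text{and}\qquad\V L=2\Vol(M)=\Vol(K\Delta(K+u)).$$
Let $\A_x$ denote the approximation of $K$ built from $\eta+\delta_x$. By (\ref{eqn:Mecke}),
$$\C(\PV(K),L)=\int_M\E\big[\Vol(\A_x)-\Vol(\A_{x+u})\big]\,dx.$$
Let $x\in M$. Adding a point of $K$ can only enlarge the approximation, and adding a point outside $K$ can only shrink it. Hence $\A_{x+u}\subset\A(K)\subset\A_x$. If $y\in B^d(x,1)$ and $\eta$ has no point in $B^d(y,2)$, then both $x$ and $x+u$ are closer to $y$ than any point of $\eta$, so that $y\in\A_x\setminus\A_{x+u}$. The integrand is therefore at least
$$\int_{B^d(x,1)}\P\big(\eta(B^d(y,2))=0\big)\,dy=\alpha.$$
Thus $\C(\PV(K),L)\geq\alpha\Vol(M)=\frac\alpha2\V L$, and the Cauchy-Schwarz inequality gives $\V\PV(K)\geq\frac14\alpha^2\V L$. It remains to take the supremum over $u$.
\end{proof}

By the scaling (\ref{eqn:scaling}), Lemma \ref{lem:lower} and the case $k=2$ of Proposition \ref{prop:cumulants} prove part a) with $\underline{C}=\alpha^2/4$ and $\overline{C}=2a_2$. Part b), which is not needed for Theorem \ref{thm:CLT}, follows by taking $r=\lambda^{-1/d}$ in the next lemma.

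\begin{lemma}\label{lem:convex}
If $K$ is a convex body and $0<r\leq r_K$, then
$$2^{1-d}d^{-1}S(K)\,r\leq\omega_K(r)\leq S(K)\,r.$$
\end{lemma}
\begin{proof}
For a unit vector $e$, let $K_e$ be the orthogonal projection of $K$ onto $e^\perp$, and let $\ell(w)$ be the length of the chord of $K$ over $w\in K_e$. For $s>0$ we have
$$\Vol(K\Delta(K+se))=2\int_{K_e}\min\{s,\ell(w)\}\,dw.$$
Cauchy's projection formula (see \cite{Schneider}) states that
$$2\Vol_{d-1}(K_e)=\int_{\partial K}|\langle e,\nu(x)\rangle|\,{\cal H}^{d-1}(dx),$$
where $\nu$ is the outer unit normal and ${\cal H}^{d-1}$ is the surface measure. The right hand side is at most $S(K)$, which gives the upper bound. Summing the formula over the $d$ coordinate vectors shows that one of them satisfies $2\Vol_{d-1}(K_e)\geq S(K)/d$. Place the origin at the center of an inball of $K$. By convexity $\frac12K+B^d(0,r_K/2)\subset K$, so that $\ell\geq r_K\geq r$ on $\frac12K_e$. Taking $s=r$ and integrating over $\frac12K_e$ gives the lower bound.
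\end{proof}

\section{Proof of Theorem \ref{thm:CLT}}\label{sec:CLT}

Put $W_\lambda=(\PV(K)-\Vol(K))/\sqrt{\V\PV(K)}$ and $\Omega_\lambda=\lambda\,\omega_K(\lambda^{-1/d})$. A translate of $K$ by a vector longer than $\diam(K)$ is disjoint from $K$. Hence (\ref{eqn:subadditive}) with $r=\lambda^{-1/d}$ and $m=\lfloor\lambda^{1/d}\diam(K)\rfloor+1$ gives $2\Vol(K)\leq m\,\omega_K(\lambda^{-1/d})$. Because $d\geq2$ and $\Vol(K)>0$, it follows that
\begin{equation}\label{eqn:divergence}
\Omega_\lambda\geq\frac{2\lambda\Vol(K)}{1+\lambda^{1/d}\diam(K)}\rightarrow\infty\quad\text{as }\lambda\rightarrow\infty.
\end{equation}
We apply Proposition \ref{prop:cumulants} and Lemma \ref{lem:lower} to the set $\lambda^{1/d}K$ and use (\ref{eqn:scaling}). For every $k\geq3$, this yields
$$|\cum_k(W_\lambda)|\leq\frac{a_kb_k\,\Omega_\lambda}{(\underline{C}\,\Omega_\lambda)^{k/2}}\rightarrow0\quad\text{as }\lambda\rightarrow\infty.$$
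Since $W_\lambda$ has mean zero and variance one, (C3) completes the proof.\hfill$\Box$

\begin{remark}\rm
Lemma \ref{lem:cluster} also provides a rate. For every bounded Borel set $K$ of positive volume, the Wasserstein distance satisfies
\begin{equation}\label{eqn:rate}
\sup_h|\E h(W_\lambda)-\E h(N)|\leq40\,a_3\,\underline{C}^{-3/2}\,\Omega_\lambda^{-1/2}=O\big(\lambda^{-\frac12+\frac1{2d}}\big),
\end{equation}
where $h$ runs through the $1$-Lipschitz functions. This is the order obtained in \cite{LSY} for the Kolmogorov distance under conditions on the boundary. To prove (\ref{eqn:rate}), we follow the version of Stein's method in \cite{BKR}.

By scaling, let $\lambda=1$. Put $\sigma^2=\V F$ and $Y_t=X_t-\E X_t$, so that $F=\int_TY_t\,dt$. Write $s\sim t$ if $B_s\cap B_t\neq\emptyset$, and define
$$U_t=\int_{s\sim t}Y_s\,ds\qquad\text{and}\qquad U_{s,t}=\int_{r\sim s\text{ or }r\sim t}Y_r\,dr.$$
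Then $F-U_t$ is independent of $Y_t$, and $F-U_{s,t}$ is independent of $(Y_s,Y_t)$. In particular, $\sigma^2=\iint_{s\sim t}\E Y_sY_t\,ds\,dt$. If $f'$ is bounded and $\Lambda$-Lipschitz, we obtain
\begin{align*}
\E[Ff(F)]-\sigma^2\E f'(F)={}&\int_T\E\big[Y_t\big(f(F)-f(F-U_t)-U_tf'(F)\big)\big]\,dt\\
&+\iint_{s\sim t}\C\big(Y_sY_t,\,f'(F)-f'(F-U_{s,t})\big)\,ds\,dt.
\end{align*}
By Taylor's formula, the right hand side has absolute value at most
$$\Lambda\int_{\Gamma_3}\Big(\tfrac32\,\E|Y_rY_sY_t|+\E|Y_r|\,\E|Y_sY_t|\Big)\,dr\,ds\,dt\leq20\Lambda a_3\,\omega_K(1).$$
The last step uses $|Y_t|\leq2$, $\E|Y_t|\leq2\E|X_t|$ and Lemma \ref{lem:cluster}. For $1$-Lipschitz $h$, the Stein equation $g'(x)-xg(x)=h(x)-\E h(N)$ has a solution for which $g'$ is bounded and $2$-Lipschitz (Lemma 2.4 in \cite{CGS}). We choose $f(x)=g(x/\sigma)/\sigma$, so that $\Lambda=2\sigma^{-3}$, and find
$$|\E h(F/\sigma)-\E h(N)|\leq40a_3\,\omega_K(1)\,\sigma^{-3}.$$
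Now Lemma \ref{lem:lower}, (\ref{eqn:scaling}) and (\ref{eqn:divergence}) give (\ref{eqn:rate}).
\end{remark}

\end{document}
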